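\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
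\newcommand{\dist}{\operatorname{dist}}
\newcommand{\heading}[1]{\par\addvspace{\medskipamount}\noindent\textbf{#1}}

\begin{document}
\title[Arithmetic and separation from Fourier bases]{Arithmetic and separation in affine iterated function systems with a Fourier basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an affine iterated function system (IFS) in $\br^d$, given by a real expanding matrix $R$ and a set $B$ of real digits, whose invariant measure has an orthogonal Fourier basis. We ask (1) how much of the system must be integral, and (2) whether it must satisfy the open set condition, as conjectured by Deng and Chen. We answer both questions in every dimension and for every $R$ when $B$ is a product digit set. This class includes all Cartesian products of finite sets of reals. Such a system has a linear factor with an integer matrix and integer digits. It satisfies the open set condition, and it still does so after projection to the part of $\br^d$ that belongs to the monic integer divisors of the characteristic polynomial of $R$.
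\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An affine iterated function system (IFS) is a finite family of maps $\tau_b(x)=R^{-1}(x+b)$, $b\in B$, where $R$ is an expanding $d\times d$ matrix. It carries an invariant probability measure $\mu$, which is usually singular. Dutkay and Jorgensen \cite{DJ} conjectured that $L^2(\mu)$ has an orthogonal basis of exponentials whenever $R$ and $B$ are integral and belong to a Hadamard triple. They proved this under a reducibility hypothesis, and Dutkay, Haussermann and Lai \cite{DHL} proved it in general.

This paper goes in the opposite direction. We start from arbitrary real data $(R,B)$, assume that a Fourier basis exists, and ask two questions. (1) How much of the integrality assumed in \cite{DJ} is forced? (2) Must the pieces of the attractor be separated, in the sense of the open set condition? The first question is the higher-dimensional form of a conjecture of \L aba and Wang \cite{LW}. A positive answer to the second was conjectured by Deng and Chen \cite{DC}.

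Our main result, Theorem \ref{thmain}, answers both for product digit sets. These are the direct sums of blocks, each of which either lies on a line or has only finitely many vanishing characters. There is no restriction on the dimension or on the matrix, and the blocks need not be adapted to the matrix or linearly independent. We do not settle the Deng--Chen conjecture for arbitrary digit sets.

Two difficulties appear when $d>1$. First, neither $R$ nor $B$ has to be integral: one may add a coordinate with any expansion rate, or shear the digits by irrational amounts (Example \ref{ex1}). What has to be shown is that the non-integral part of $R$ is never needed to tell two words apart. Second, an obstruction may involve all the blocks at once. In Example \ref{ex3} the measure has no Fourier basis, but it acquires one when any block is removed.

Section \ref{secdef} contains the definitions and the results that we quote. The theorems are stated in Section \ref{secres} and proved in Section \ref{secproofs}. Section \ref{secex} gives examples.

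On the line, after work on special digit sets in \cite{Dai,DHeL,AW}, Lu \cite{Lu} proved that the expansion is an integer when the digits are, and Li \cite{Li} answered both questions for all real digits; see also \cite{ALW}. Li and Wu \cite{LiWu} then proved the Deng--Chen conjecture in the plane. In dimension three and higher, Deng and Chen \cite{DC} obtained the open set condition under the weak separation condition, and in particular for integral data. For product digit sets we remove that assumption.

\section{Definitions and preliminaries}\label{secdef}

We first describe the systems under study. We then regard a Fourier basis as a basis of product vectors in an infinite tensor product, and introduce the spaces of rational functionals in which the arithmetic will be found.

Throughout, $R$ is a real $d\times d$ matrix whose eigenvalues have modulus greater than one, and $\chi_R$ is its characteristic polynomial. The set $B\subset\br^d$ has $N\geq2$ elements. Conjugating by a translation, we assume $0\in B$. For positive weights $(p_b)$ with sum one, $\mu$ is the probability measure with $\mu=\sum_bp_b\,\mu\circ\tau_b^{-1}$ \cite{Hut}. We write $e(x)=e^{2\pi ix}$ and $e_\lambda(x)=e(\lambda\cdot x)$.

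\begin{definition}
The measure $\mu$ is \emph{spectral}, with \emph{spectrum} $\Lambda\subset\br^d$, if $(e_\lambda)_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$. The pair $(R,B)$ satisfies the \emph{open set condition} if for some non-empty open set $O$ the sets $\tau_b(O)$ are disjoint subsets of $O$.
\end{definition}

Translates of spectra are spectra, so we always take $0\in\Lambda$.

\begin{conjecture}[{\cite[Conjecture 2]{DC}}]\label{conj}
If $\mu$ is spectral, then the weights are equal and $(R,B)$ satisfies the open set condition.
\end{conjecture}

\begin{definition}\label{defprod}
For a finite set $D\subset\br^d$ containing $0$, let $Z(D)$ be the set of functions on $D$ that have the form $b\mapsto e(\xi\cdot b)$, $\xi\in\br^d$, and have sum zero. We call $D$ \emph{rigid} if $Z(D)$ is finite.

A decomposition of $B$ into \emph{blocks} is an equality
$$B=D_1+\dots+D_J,\qquad 0\in D_j,\quad \#D_j\geq2,\quad N=\prod_j\#D_j.$$
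We call $B$ a \emph{product digit set} if it has such a decomposition in which every block is collinear or rigid.
\end{definition}

Every Cartesian product of finite subsets of $\br$ is, up to translation, a product digit set. So is every proper generalized arithmetic progression. Three-point sets are rigid. So are the subsets of $\bz^d$ for which $\sum_be(\xi\cdot b)$ has finitely many zeros modulo $\bz^d$, and all finite subsets of a group $\bz a$, $a\in\br^d$.

We use three known results.

\begin{theorem}[{\cite[Theorem 1.1]{DC}}]\label{thdc}
If $\mu$ is spectral, then $p_b=1/N$, and the coding map $(b_k)\mapsto\sum_{k\geq1}R^{-k}b_k$ induces a unitary map of $L^2(\mu)$ onto $L^2(B^{\mathbb N})$, taken with the uniform product measure.
\end{theorem}

This form of the theorem is derived in \cite[Section 2.1]{Li} and proved directly in \cite[Section 2.1]{LiWu}.

\begin{theorem}[{\cite[Theorem 4.4]{HL}}]\label{thhl}
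The open set condition holds if and only if there is $c>0$ such that $|\sum_{k=0}^{n-1}R^k(b_k-b_k')|\geq c$ for all $n$ and all distinct words $(b_k),(b_k')\in B^n$.
\end{theorem}

We call $R$ \emph{non-degenerate} if no quotient of two distinct eigenvalues is a root of unity. Every sufficiently divisible power of $R$ is non-degenerate. Schmidt's bound for the zeros of linear recurrence sequences gives the following.

\begin{theorem}[\cite{Sch}]\label{thsch}
There is $\nu=\nu(d)$ such that, if $R$ is non-degenerate and $\xi,b\in\br^d$, then the sequence $(\xi\cdot R^{-k}b)_{k\in\bz}$ vanishes identically or has fewer than $\nu$ zeros.
\end{theorem}

\subsection{Sites}\label{secsites}
Suppose that $\mu$ has spectrum $\Lambda$, and fix a decomposition into blocks. A \emph{site} is a pair $s=(k,j)$, with \emph{level} $k\geq1$ and block $j$. Let $\cH_s=L^2(D_j)$, with the uniform probability measure, and put
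$$u_s(\xi)(b)=e(\xi\cdot R^{-k}b)\qquad(b\in D_j).$$
We regard $u_s(\xi)$ both as a unit vector in $\cH_s$ and as an element of the group $\bt^{D_j}$. By Theorem \ref{thdc}, $L^2(\mu)$ is the tensor product of the spaces $\cH_s$, and
$$e_\xi=\bigotimes_su_s(\xi),\qquad \ip{e_\xi}{e_{\xi'}}=\prod_s\ip{u_s(\xi)}{u_s(\xi')}.$$
The product converges absolutely. So any two distinct $\lambda,\lambda'\in\Lambda$ are \emph{orthogonal at some site} $s=(k,j)$, which means that $u_s(\lambda-\lambda')\in Z(D_j)$.

For a finite set $T$ of sites put
$$N_T=\prod_{s\in T}\dim\cH_s,\qquad w_T(\lambda)=\prod_{s\notin T}|\ip{u_s(\lambda)}{1}|^2.$$
If $F$ is the normalized indicator of a cylinder that prescribes the digits at the sites of $T$, then
\begin{equation}\label{eqw}
w_T(\lambda)=N_T|\ip{F}{e_\lambda}|^2,\qquad\text{so}\qquad\sum_{\lambda\in\Lambda}w_T(\lambda)=N_T.
\end{equation}

A family $(v_\lambda)$ has \emph{Bessel bound} $A$ if $\sum_\lambda|\ip{g}{v_\lambda}|^2\leq A\|g\|^2$ for all $g$. Equivalently, $\|\sum x_\lambda v_\lambda\|^2\leq A\sum|x_\lambda|^2$ for all finite sums.

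\begin{lemma}\label{lembessel}
Let $(u_\lambda\otimes v_\lambda)$ be orthonormal, with the $u_\lambda$ unit vectors in a space of dimension $n$. Then $(v_\lambda)$ has Bessel bound $n$. So does $(u_\lambda'\otimes v_\lambda)$, for any unit vectors $u'_\lambda$.
\end{lemma}

\begin{proof}
Let $(f_i)$ be an orthonormal basis of the first factor. Add Bessel's inequalities for the vectors $f_i\otimes g$ to get the first claim. The second follows from $|\ip{\sum_if_i\otimes g_i}{u_\lambda'\otimes v_\lambda}|^2\leq\sum_i|\ip{g_i}{v_\lambda}|^2$.
\end{proof}

\begin{remark}\label{remregroup}
The measure $\mu$ is also the invariant measure for $R^p$ and the digit set with blocks $R^iD_j$, $0\leq i<p$. This \emph{regrouping} only renames the sites, by merging $p$ consecutive levels into one. Collinear blocks stay collinear and rigid blocks stay rigid.
\end{remark}

\subsection{Rational functionals}
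For a non-empty set $I$ of blocks, let $W_I$ be the real span of the vectors $R^kb$ with $k\in\bz$, $b\in D_j$, $j\in I$. On its dual let $Sf=f\circ R$.

\begin{definition}
We denote by $\cF_I$ the set of $f\in W_I^*$ that take rational values on all these vectors $R^kb$.
\end{definition}

This is a rational vector space and $S\cF_I=\cF_I$. Its elements are rational on a basis of $W_I$, so those that are independent over $\bq$ are independent over $\br$. Hence $\cF_I$ has finite dimension, and the characteristic polynomial of $S$ on $\cF_I$ lies in $\bq[x]$ and divides $\chi_R$. A \emph{lattice} in such a space is the group generated by a basis.

\begin{definition}
We denote by $\cX_I$ the sum of those primary components of $S$ on $\cF_I$ whose eigenvalues are algebraic integers.
\end{definition}

The characteristic polynomial of $S$ on $\cX_I$ is a monic integer divisor of $\chi_R$.

\begin{lemma}[{\cite[Lemma 3.1]{LiWu}}]\label{lemrun}
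For an invertible real matrix $A$ and a vector $b$ there is $n_0$ with the following property. A linear functional that is rational on $A^kb$ for $n_0$ consecutive integers $k$ is rational on $A^kb$ for all $k\in\bz$.
\end{lemma}

\begin{proof}
Work on the span of the orbit of $b$. The functionals that are rational on $b,Ab,\dots,A^{n-1}b$ form a decreasing sequence of rational spaces, of finite dimension for $n\geq d$. The sequence is constant from some $n_0$ on. The map $f\mapsto f\circ A$ sends the limit space injectively into itself, hence onto itself.
\end{proof}

\section{Statement of results}\label{secres}

\begin{definition}
An eigenvalue of $R$ is \emph{integral} if it is a root of a monic polynomial in $\bz[x]$ that divides $\chi_R$. Write $\br^d=V\oplus V'$, where $V$ and $V'$ are the invariant subspaces belonging to the integral eigenvalues and to the remaining ones. Let $\pi$ be the projection onto $V$ along $V'$.
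\end{definition}

\begin{theorem}\label{thmain}
Let $R$ be a real expanding $d\times d$ matrix and let $B\subset\br^d$ be a product digit set. Suppose that $\mu$ is spectral for some positive weights.
\begin{enumerate}
\item[(i)] The pair $(R,B)$ satisfies the open set condition. Thus Conjecture \ref{conj} holds for $B$.
\item[(ii)] The projection $\pi$ is injective on $B$, and $(R|_V,\pi B)$ satisfies the open set condition.
\item[(iii)] Let $W$ be the smallest invariant subspace containing $B$. There are $r\geq1$, a linear surjection $\psi:W\to\br^r$ and an expanding integer matrix $A$ such that $\psi R=A\psi$ and $\psi(B)\subset\bz^r$.
\end{enumerate}
\end{theorem}

All three parts come from the next statement, in which the blocks that are not mentioned are arbitrary.

\begin{theorem}\label{thsep}
Let $\mu$ be spectral and let $B$ be decomposed into blocks. Let $G$ be a finite non-empty set of sites, and let $I$ be the set of blocks occurring in $G$. Suppose that each block in $I$ is collinear or rigid. For $s=(k,j)\in G$ choose a non-zero $v_s\in D_j-D_j$, and put
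$$t=\sum_{s=(k,j)\in G}R^{-k}v_s.$$
Then $f(t)\neq0$ for some $f\in\cX_I$.
\end{theorem}

\begin{corollary}\label{cormatrix}
For a real expanding matrix $R$ the following are equivalent.
\begin{enumerate}
\item[(a)] Some product digit set gives a spectral measure.
\item[(b)] Some digit set with at least one collinear or rigid block gives a spectral measure.
\item[(c)] The polynomial $\chi_R$ has a non-constant monic divisor in $\bz[x]$.
\end{enumerate}
\end{corollary}

\begin{remark}
Suppose, in Theorem \ref{thmain}, that $\chi_R$ has no monic integer divisor of degree between $1$ and $d-1$. Then $r=d$ in (iii), so a linear change of coordinates makes both $R$ and $B$ integral, as is assumed in \cite{DJ,DHL}. For $d=1$ every digit set is collinear, and we recover the theorem of Li \cite{Li}.
\end{remark}

\section{Proofs}\label{secproofs}

We prove Theorem \ref{thsep} by contradiction, estimating one sum in two ways. Suppose that $\cX_I$ annihilates $t$. Completeness of the basis puts a fixed amount of Fourier mass on frequencies that lie in one lattice of $\cF_I$ and are arbitrarily large on the orbit of $t$ (Proposition \ref{proplower}). Orthogonality shows that the mass of such frequencies tends to zero (Proposition \ref{propupper}). Until the proof of Corollary \ref{cormatrix}, $\mu$ has spectrum $\Lambda$.

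\heading{Collinear blocks.}
We first reduce to rigid blocks. The argument adapts the test function of \cite[Section 2]{Li} and the subspaces used in \cite[Lemma 2.3]{LiWu}.

\begin{lemma}\label{lemcollinear}
Every collinear block is rigid.
\end{lemma}

\begin{proof}
By regrouping we may assume that $R$ is non-degenerate. Let $D_j=\Theta a$, with $\Theta\subset\br$ and $\#\Theta=n$. It is enough to find $x\neq0$ with $x\Theta\subset\bz$. Put
$$x_k(\xi)=\xi\cdot R^{-k}a,\qquad \mathfrak m(x)=\frac1n\sum_{\theta\in\Theta}e(\theta x).$$
Let $h$ be the function $\theta a\mapsto\theta$, centered and normalized in $L^2(D_j)$, and let $h_k\in L^2(\mu)$ be $h$ placed at the site $(k,j)$. Then $\mathbb P_k(\lambda)=|\ip{h_k}{e_\lambda}|^2$ is a probability on $\Lambda$. If $\mathbb P_k(\lambda)>0$, then $\lambda\neq0$, and $\lambda$ can be orthogonal to $0$ only at $(k,j)$. Hence
\begin{equation}\label{eqpk}
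\mathfrak m(x_k(\lambda))=0,\qquad \mathbb P_k(\lambda)=C\,|\mathfrak m'(x_k(\lambda))|^2\,w_{\{(k,j)\}}(\lambda).
\end{equation}

Fix a site $s=(l,j)$. We claim that
\begin{equation}\label{eqclaim}
\mathbb P_k\{\lambda: u_s(\lambda)=1\}\to1\qquad(k\to\infty).
\end{equation}
Let $g_1,\dots,g_{n-1}$ be an orthonormal basis of the functions of mean zero at $s$. They are orthogonal to every $e_\gamma$ for which the sequence $x_k(\gamma)$ vanishes identically. Given $\varepsilon>0$, choose a finite set $\Lambda_0\subset\Lambda$ containing no such $\gamma$, whose exponentials approximate each $g_i$ within $\varepsilon$.

By Theorem \ref{thsch}, $x_k(\gamma)\neq0$ for $\gamma\in\Lambda_0$ and large $k$. If $\mathfrak m$ vanishes at both $x_k(\lambda)$ and $x_k(\lambda)-x_k(\gamma)$, then Taylor's formula gives $|\mathfrak m'(x_k(\lambda))|\leq C|x_k(\gamma)|$, and this bound tends to zero. Call $\lambda$ \emph{ordinary} if $\lambda\notin\Lambda_0$ and $\lambda$ is orthogonal at $(k,j)$ to no element of $\Lambda_0$. By \eqref{eqpk} and \eqref{eqw}, the ordinary frequencies have $\mathbb P_k$-measure tending to one.

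Let $U(\lambda)\subset\cH_s$ be the orthogonal complement of those $u_s(\gamma)$, $\gamma\in\Lambda_0$, that are orthogonal to $u_s(\lambda)$. For each ordinary $\lambda$ choose a unit vector $u'_\lambda\in U(\lambda)$, and let $e'_\lambda$ be $e_\lambda$ with $u'_\lambda$ substituted at $s$. Each $\gamma\in\Lambda_0$ is still orthogonal to $e'_\lambda$ at a site other than $(k,j)$, so $e'_\lambda\perp h_ke_\gamma$. Lemma \ref{lembessel} gives
\begin{equation}\label{eqdist}
\sum_{\lambda\text{ ordinary}}\mathbb P_k(\lambda)\dist(u'_\lambda,\bc1)^2\leq\sum_i\sum_{\lambda\text{ ordinary}}|\ip{h_kg_i}{e'_\lambda}|^2\leq n^2\|h\|_\infty^2\varepsilon^2.
\end{equation}
Take $u'_\lambda=u_s(\lambda)$. Since $\varepsilon$ is arbitrary, $\dist(u_s(\lambda),\bc1)\to0$ in probability. Now fix $\varepsilon$. There are finitely many possible spaces $U(\lambda)$, so $1\in U(\lambda)$ with probability tending to one. If $\dim U(\lambda)\geq2$ we may choose $u'_\lambda\perp1$, so by \eqref{eqdist} this case has probability at most $C\varepsilon^2+o(1)$. In the remaining case $u_s(\lambda)\in\bc1$, and so $u_s(\lambda)=1$. This proves \eqref{eqclaim}.

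Apply \eqref{eqclaim} for $l=1,\dots,d$. We obtain $k$ and $\lambda$ with $\mathbb P_k(\lambda)>0$ and $x_l(\lambda)\Theta\subset\bz$ for all $l\leq d$. By \eqref{eqpk}, $x_k(\lambda)\neq0$. By the Cayley--Hamilton theorem, some $x_l(\lambda)$ with $l\leq d$ is then non-zero.
\end{proof}

\heading{Normalization.}
Assume that Theorem \ref{thsep} fails for $G$ and $t$. Since $\cX_I$ is invariant, it annihilates every $R^kt$.

Let $n$ be the largest level in $G$, and let $n_0$ satisfy Lemma \ref{lemrun} for $R^n$ and all the elements of the blocks. As in \cite[Proposition 3.2]{LiWu}, shift the levels of $G$ by each of the numbers
$$r+n(rn_0+i),\qquad 0\leq r<n,\quad 0\leq i<n_0.$$
The copies are disjoint. Replace $G$ by their union, and $t$ by the sum of the corresponding copies of $t$. By Lemma \ref{lemrun}, a functional on $W_I$ that is rational on $R^{-k}D_j$ for all $(k,j)\in G$ now belongs to $\cF_I$. In particular these sets span $W_I$, because all real multiples of a functional that vanishes on them lie in $\cF_I$.

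Next regroup, using a non-degenerate power $R^p$ with $p$ larger than every level in $G$. The sites of $G$ become sites of level one. They define a new set of blocks, with the same spaces $W_I$, $\cF_I$ and $\cX_I$. After renaming, and by Lemma \ref{lemcollinear}, we are in the following situation.
\begin{enumerate}
\item[(N1)] $R$ is non-degenerate, and $D_j$ is rigid for $j\in I$.
\item[(N2)] The blocks $D_j$, $j\in I$, span $W_I$, and every functional that is rational on them belongs to $\cF_I$.
\item[(N3)] $\cX_I$ annihilates $t=\sum_{j\in I}(b_j-b_j')$, where $b_j\neq b_j'$ are elements of $D_j$.
\end{enumerate}
We keep these assumptions until the contradiction is reached. Constants $C,c>0$ depend only on these data.

Let $\Gamma_j\subset\bt^{D_j}$ be the group generated by $Z(D_j)$. For $j\in I$ it is finitely generated, so its torsion subgroup is finite. Let $M$ be a common multiple of the orders of these torsion subgroups.

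Let $P(x)=\sum_{i=0}^nc_ix^i\in\bz[x]$ be a non-zero multiple, by a constant, of the characteristic polynomial of $S$ on $\cF_I/\cX_I$. Its roots have modulus greater than one, and none of them is an algebraic integer. Let $\cY$ be the space of real sequences $(\eta_k)_{k\in\bz}$ with $\sum_ic_i\eta_{k-i}=0$. By (N3),
$$\eta(f):=\big(f(R^{-k}t)\big)_{k\in\bz}\in\cY\qquad(f\in\cF_I).$$
Let $(\sigma\eta)_k=\eta_{k+1}$, and fix a norm on $\cY$ in which $\sigma$ is a strict contraction. The \emph{scale} of $\eta$ is
$$m(\eta)=\min\{m\in\bz:|\sigma^m\eta|\leq1\},\qquad m(0)=-\infty.$$
We write $\bar\lambda$ for the functional $x\mapsto\lambda\cdot x$ on $W_I$. If $\bar\lambda\in\cF_I$, we put $\eta(\lambda)=\eta(\bar\lambda)$ and $m(\lambda)=m(\eta(\lambda))$.

\heading{Deforming the basis.}
We now use completeness. At a given site one may change the phases of the basis vectors by any amount that varies slowly along $Z(D_j)$, and the result is nearly an orthonormal basis. Comparing such bases isolates the frequencies that are constrained at all the chosen sites together.

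\begin{lemma}\label{lemcancel}
For every $q\geq1$ there are functions $\varphi_j:\bt^{D_j}\to\bc$, $j\in I$, with finite support contained in $\Gamma_j$ and equal to $1$ on the torsion subgroup of $\Gamma_j$, with the following property. If $T$ consists of $q$ sites in the blocks of $I$, and $t_T=\sum_{(k,j)\in T}R^{-k}(b_j-b_j')$, then
$$\Big|\sum_{\lambda\in\Lambda}w_T(\lambda)\,e(\lambda\cdot t_T)\prod_{s=(k,j)\in T}\varphi_j(u_s(\lambda))\Big|\leq\frac12.$$
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. For $z\in\Gamma_j$, let $\ell(z)$ be the word distance from $z$ to the torsion subgroup, for the symmetric generating set $Z(D_j)$. Put $\theta_j(z)=\max(0,1-\varepsilon\ell(z))$ on $\Gamma_j$, and $\theta_j=0$ elsewhere. Then $\theta_j$ has finite support, and
\begin{equation}\label{eqslow}
|\theta_j(\zeta z)-\theta_j(z)|\leq\varepsilon\qquad(z\in\bt^{D_j},\ \zeta\in Z(D_j)).
\end{equation}

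For $y\in[0,1]^T$ and $s=(k,j)\in T$, let $u_s^y(\lambda)$ be $u_s(\lambda)$ with its value at $b_j$ multiplied by $e(y_s\theta_j(u_s(\lambda))/2)$. Let $e^y_\lambda$ be $e_\lambda$ with these factors substituted, and define $U_ye_\lambda=e_\lambda^y$. The functions $\theta_j$ take finitely many values. So $U_y$ is a finite sum of multiplication operators composed with coordinate projections of the basis. It is therefore bounded and norm continuous in $y$, and $U_0$ is the identity.

We estimate the Gram matrix $\mathsf G$ of $(e_\lambda^y)$. It is the entrywise product of the Gram matrix $\mathsf G_0$ of the factors outside $T$ with the Gram matrices $\mathsf G_s$ of $(u_s^y(\lambda))_\lambda$. By Lemma \ref{lembessel}, $\|\mathsf G_0\|\leq N_T\leq N^q$. Recall that entrywise multiplication by a matrix $(\ip{a_\lambda}{a'_{\lambda'}})$, with unit vectors $a_\lambda,a'_{\lambda'}$, does not increase the operator norm. This applies to $\mathsf G_s$. It also applies to the indicator $\chi_{s,\zeta}$ of the relation $u_s(\lambda)=\zeta u_s(\lambda')$.

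Put $\chi_s=\sum_{\zeta\in Z(D_j)}\chi_{s,\zeta}$, the indicator of orthogonality at $s$. An off-diagonal entry of $\mathsf G_0$ is zero unless the pair is orthogonal at a site of $T$. Order $T$ and sort such pairs by the first site of orthogonality. With $\circ$ denoting the entrywise product,
$$\mathsf G-\mathrm{Id}=\sum_{s\in T}\sum_{\zeta}\mathsf G\circ\chi_{s,\zeta}\circ\prod_{s'<s}(1-\chi_{s'}),$$
where the last product is also entrywise. On the support of $\chi_{s,\zeta}$, the entry of $\mathsf G_s$ depends only on $\lambda$, and by \eqref{eqslow} it has modulus at most $\pi\varepsilon$. So this factor acts as a diagonal matrix of norm at most $\pi\varepsilon$. It follows that $\|U_y^*U_y-\mathrm{Id}\|\leq C_q\varepsilon$, with $C_q$ independent of $T$, $y$ and $\varepsilon$.

Choose $\varepsilon$ with $N^qC_q\varepsilon\leq1/2$. The operators $U_y$ are then uniformly bounded below. Hence the set of $y$ for which $U_y$ is invertible is open and closed, and it contains $0$. So every $U_y$ is invertible, and $\|U_yU_y^*-\mathrm{Id}\|\leq C_q\varepsilon$.

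Let $F$ and $F'$ be the normalized indicators of the two disjoint cylinders on $T$ given by the digits $b_j$ and $b_j'$. Then
$$N_T\ip{U_yU_y^*F'}{F}=\sum_\lambda w_T(\lambda)\,e(\lambda\cdot t_T)\prod_{s\in T}e\big(y_s\theta_j(u_s(\lambda))/2\big),$$
and the left side has modulus at most $1/2$. Average over $y\in\{0,1\}^T$ with the signs $(-1)^{\sum y_s}$. This gives the lemma with $\varphi_j=(1-e(\theta_j/2))/2$.
\end{proof}

For $g\geq1$ let $T_g=\{1,1+g\}\times I$. By (N2), the group
$$\cL=\{f\in\cF_I: Mf(R^{-1}D_j)\subset\bz\text{ for }j\in I\}$$
is a lattice in $\cF_I$.

\begin{proposition}\label{proplower}
There is $C$ such that, for all large $g$,
$$\sum\big\{w_{T_g}(\lambda):\lambda\in\Lambda,\ \bar\lambda\in\cL,\ m(\lambda)\geq g-C\big\}\geq\frac12.$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{lemcancel} with $q=2\#I$. Let $\Lambda_g$ be the set of $\lambda\in\Lambda$ such that $\varphi_j(u_s(\lambda))\neq0$ for all $s\in T_g$. The \emph{pattern} $(u_s(\lambda))_{s\in T_g}$ of such a frequency belongs to a finite set that does not depend on $g$.

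Suppose that $\lambda\in\Lambda_g$ and $\lambda'\in\Lambda_{g'}$ have the same pattern, with $g\neq g'$. By (N2), both $\bar\lambda-\bar\lambda'$ and $S^{-g}\bar\lambda-S^{-g'}\bar\lambda'$ lie in $\cF_I$. Hence $(S^{-g}-S^{-g'})\bar\lambda\in\cF_I$. The map $S^{-g}-S^{-g'}$ is injective on $W_I^*$, so it is bijective on $\cF_I$. Therefore $\bar\lambda\in\cF_I$. Thus each pattern is realized by a frequency with $\bar\lambda\notin\cF_I$ for at most one $g$.

For large $g$, then, every $\lambda\in\Lambda_g$ has $\bar\lambda\in\cF_I$. Its pattern consists of torsion elements of the groups $\Gamma_j$. So $\bar\lambda$ and $S^{-g}\bar\lambda$ lie in $\cL$, and Lemma \ref{lemcancel} reads
$$\Big|\sum_{\lambda\in\Lambda_g}w_{T_g}(\lambda)\,e\big(\eta(\lambda)_1+\eta(\lambda)_{1+g}\big)\Big|\leq\frac12.$$
The terms with $\eta(\lambda)=0$ are non-negative, and the term $\lambda=0$ equals $1$. So the frequencies in $\Lambda_g$ with $\eta(\lambda)\neq0$ have total weight at least $1/2$. For each of them, $\sigma^g\eta(\lambda)$ is a non-zero element of $\eta(\cL)$. This is a finitely generated group of rational sequences, so it is discrete in $\cY$. Hence $m(\lambda)\geq g-C$.
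\end{proof}

In particular $\cY\neq\{0\}$, so $n=\deg P\geq1$.

\heading{Two arithmetic lemmas.}
Write $\|x\|_\bz=\dist(x,\bz)$. Intervals of levels consist of integers. The first lemma says that a sequence in $\cY$ cannot stay near the integers for long before its scale is reached.

\begin{lemma}\label{lemscale}
There are $\delta\in(0,1/4)$ and an integer $C_1$ such that the following holds for all integers $m$ and $r\geq1$. If $m(\eta)\leq m$ and $\|\eta_k\|_\bz<2\delta$ for all $k\in[m-C_1r,m-r]$, then $m(\eta)\leq m-r$.
\end{lemma}

\begin{proof}
Let $\cY_\bq$ be the space of rational sequences in $\cY$, and let $\cY_\bz$ be the lattice of those with $\eta_0,\dots,\eta_{1-n}\in\bz$. We first show that, for $p\geq0$,
\begin{equation}\label{eqnorm}
0\neq\omega\in\cY_\bz,\quad\sigma^{-p}\omega\in\cY_\bz\quad\Longrightarrow\quad|\omega|\geq c\,2^{p/n}.
\end{equation}
Fix a composition series $(Y_i)$ of $\cY_\bq$ under $\sigma^{-1}$, and let $\omega\in Y_i\setminus Y_{i-1}$. Identify $Y_i/Y_{i-1}$ with a field $\bq(\theta)$, where $P(\theta)=0$ and $\sigma^{-1}$ acts as $\theta$. Scale the identification so that $Y_i\cap\cY_\bz$ maps into the algebraic integers. Let $x\neq0$ be the image of $\omega$. Both $x$ and $\theta^px$ are algebraic integers. Since $\theta$ is not, it has negative valuation at some prime ideal $\mathfrak p$. So $\mathfrak p^p$ divides $x$, and the norm of $x$ has modulus at least $2^p$. The conjugates of $x$ are fixed linear functions of $\omega$, and \eqref{eqnorm} follows.

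Now take $\delta$ small and $C_1>n$. On the given interval, the integers nearest to $\eta_k$ satisfy the recurrence of $P$, because the error is an integer of modulus less than $2\delta\sum|c_i|\leq1$. So they agree there with some $\tilde\eta\in\cY_\bq$, and $|\sigma^{m-r}(\eta-\tilde\eta)|\leq C\delta\leq1$. If $\tilde\eta=0$, we are done. Otherwise \eqref{eqnorm} applies to $\omega=\sigma^{m-r}\tilde\eta$ with $p=(C_1-1)r-n+1$. But $|\omega|\leq1+\|\sigma^{-1}\|^r$. For $C_1$ large these bounds are incompatible for every $r\geq1$.
\end{proof}

The second lemma says that agreement at a bounded number of levels of a block forces agreement at the earlier levels of that block.

\begin{lemma}\label{lemshare}
There are a lattice $\cL_0\subset\cF_I$ and an integer $C_2$ with the following property. Let $f\in\cL_0$, $j\in I$ and $r\geq1$. If $Mf(R^{-k}D_j)\subset\bz$ for at least $\nu$ levels $k\in[a,a+r]$, then $f(R^{-k}D_j)\subset\bz$ for $0\leq k\leq a-C_2r$.
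\end{lemma}

\begin{proof}
It suffices to treat one $j$. Let $\cF$ be the space of restrictions of $\cF_I$ to $W_{\{j\}}$, and let $\cM$ be the lattice of $f\in\cF$ with $f(R^{-i}D_j)\subset\bz$ for $0\leq i<d$. Choose $\cL_0$ so that its restrictions lie in $q\cM$, where $q$ is a sufficiently divisible integer. We write $f$ also for its restriction.

By Theorem \ref{thsch}, evaluation on the sets $R^{-i}D_j$, for any $\nu$ values $i\in[0,r]$, is injective on $\cF$. In a basis of $\cM$, the coefficients of these evaluations have size at most $C^r$ and a common denominator at most $C^r$. By Cramer's rule there is an integer $1\leq\Delta\leq C^r$, with a new $C$, such that $\Delta S^{-a}f\in\cM$.

For a prime $p$, let $|\cdot|_p$ be the norm on $\cF\otimes\bq_p$ with unit ball $\cM\otimes\bz_p$. It is enough to show that $|S^{-k}f|_p\leq1$ for every $p$. For all but finitely many $p$, the map $S$ is an isometry and this is clear. For each remaining $p$, split $f=f'+f''$ according to whether the eigenvalues of $S$ have $p$-adic modulus at least one or less than one. On the first summand the powers $S^{-k}$, $k\geq0$, are bounded, so $|S^{-k}f'|_p\leq1$ by the choice of $q$. On the second summand the positive powers of $S$ decay exponentially, so
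$$|S^{-k}f''|_p=|S^{a-k}S^{-a}f''|_p\leq Ce^{-c(a-k)}\Delta.$$
This is at most one when $a-k\geq C_2r$ and $C_2$ is large.
\end{proof}

\heading{Tagged exponentials.}
Let $\Lambda'\subset\Lambda$ be a set such that all the $\bar\lambda$, $\lambda\in\Lambda'$, lie in one coset of $\cL_0$ in $\cF_I$. For a site $s$ in a block of $I$, write
$$\lambda\sim_s\lambda'\quad\text{if}\quad u_s(\lambda-\lambda')^M=1.$$
This is an equivalence relation on $\Lambda'$. If $\lambda$ and $\lambda'$ are orthogonal at $s$, then $u_s(\lambda-\lambda')$ is a torsion element of $\Gamma_j$, so $\lambda\sim_s\lambda'$. For a set $K$ of sites, $\lambda\sim_K\lambda'$ means that $\lambda\sim_s\lambda'$ for all $s\in K$.

We give each class its own copy of the functions of mean zero. With $\delta_{[\lambda]}$ denoting the basis vector of the class of $\lambda$, put
$$\tilde u_s(\lambda)=\ip{u_s(\lambda)}{1}\ \oplus\ \big(u_s(\lambda)-\ip{u_s(\lambda)}{1}1\big)\otimes\delta_{[\lambda]}\ \in\ \bc\oplus\big(1^\perp\otimes\ell^2(\Lambda'/\!\sim_s)\big).$$
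These are unit vectors, and inner products within a class are unchanged. So orthogonality at $s$ is preserved. Hence, if we replace $u_s$ by $\tilde u_s$ at the sites of any finite set $\cS$ in the blocks of $I$, we obtain an orthonormal family $(\tilde e_\lambda)_{\lambda\in\Lambda'}$.

Expanding the direct sums gives an orthogonal decomposition $\tilde e_\lambda=\sum_{K\subset\cS}e_\lambda^K$, where $K$ is the set of sites at which the second summand is taken. By construction,
\begin{equation}\label{eqtag}
\ip{e^K_\lambda}{e^K_{\lambda'}}=0\quad\text{unless}\quad\lambda\sim_K\lambda'.
\end{equation}

\begin{lemma}\label{lemtag}
Let $\Omega\subset\Lambda'$ be partitioned into cells. Let $\cK$ be a family of subsets of $\cS$ with $\emptyset\in\cK$. Suppose that, for $K\notin\cK$, any two elements of $\Omega$ related by $\sim_K$ lie in one cell. Suppose also that for every finitely supported $(x_\lambda)$ carried by one cell,
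\begin{equation}\label{eqcell}
\sum_{K\in\cK}\Big\|\sum_\lambda x_\lambda e_\lambda^K\Big\|^2\leq A\sum_\lambda|x_\lambda|^2.
\end{equation}
Then $\sum_{\lambda\in\Omega}|\ip{F}{e_\lambda}|^2\leq A$ for every unit vector $F$ that does not depend on the sites of $\cS$.
\end{lemma}

\begin{proof}
Let $\lambda$ and $\lambda'$ lie in different cells. Then $\tilde e_\lambda\perp\tilde e_{\lambda'}$, and by \eqref{eqtag} their components with $K\notin\cK$ are orthogonal. So the vectors $\sum_{K\in\cK}e_\lambda^K$ from different cells are orthogonal. By \eqref{eqcell} these vectors have Bessel bound $A$ on all of $\Omega$, and so do their projections $e_\lambda^\emptyset$. Finally $\ip{F}{e_\lambda}=\ip{F}{e_\lambda^\emptyset}$.
\end{proof}

\heading{The mass at a given scale.}
Fix an integer $\rho\geq\max(3C_1,2C_2+2)$.

\begin{proposition}\label{propupper}
There are $C,c>0$ such that, for every $L\geq1$ and every unit vector $F$ that depends only on the sites of two levels,
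$$\sum\big\{|\ip{F}{e_\lambda}|^2:\lambda\in\Lambda',\ \rho^{2L}<m(\lambda)\leq\rho^{2L+2}\big\}\leq Ce^{-cL}.$$
\end{proposition}

\begin{proof}
We may take $L$ large. Put $\kappa=1-8\delta^2/N\in(0,1)$, and fix an integer $Q\geq3$ with
\begin{equation}\label{eqQ}
\kappa^{(Q-2)/(J+1)}\leq\rho^{-2}.
\end{equation}
Let $r_i=\rho^{2L-i}$. For $0\leq i\leq L$, the $i$th \emph{range} of $\lambda$ is the interval of levels
$$[\,m(\lambda)-r_i,\ m(\lambda)-r_{i+1}).$$
For $E\subset I$ put
$$\alpha_E(\lambda,k)=\sum_{j\in E}\lambda\cdot R^{-k}(b_j-b_j'),$$
so that $\alpha_I(\lambda,k)=\eta(\lambda)_k$. Let $q_\lambda(E)$ be the least $i\leq L$ such that $\|\alpha_E(\lambda,k)\|_\bz<\delta$ throughout the $i$th range of $\lambda$, and let $q_\lambda(E)=\infty$ if there is none. Clearly $q_\lambda(\emptyset)=0$. Also $q_\lambda(I)=\infty$, by Lemma \ref{lemscale} with $m=m(\lambda)$ and $r=2r_{i+1}$.

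\emph{Step 1: sorting the frequencies.}
First sort by the function $q=q_\lambda$. This gives at most $(L+2)^{2^J}$ groups; fix one. Let $L_0=\lfloor LQ^{-2^J-1}\rfloor$. Since $q$ has at most $2^J$ values, there is $a\in\{L_0Q^p:0\leq p\leq2^J\}$ such that no value of $q$ lies in $(a,Qa]$. Note that $3\leq a$ and $Qa\leq L$. Call $E$ \emph{early} if $q(E)\leq a$. Thus $\emptyset$ is early and $I$ is not. Moreover,
\begin{equation}\label{eqlate}
\parbox{0.8\textwidth}{if $E$ is not early, then every range of $\lambda$ with index at most $Qa$ contains a level $k$ with $\|\alpha_E(\lambda,k)\|_\bz\geq\delta$.}
\end{equation}

Next put $w=r_{a+3}$, and sort by the interval $(m-w,m]$, $m\in w\bz$, that contains $m(\lambda)$. There are at most $\rho^{a+5}$ such intervals; fix one. Put $m_*=m-2r_{a+1}$.

Tile $\cY$ by congruent cubes. Color them with a bounded number of colors, so that distinct cubes of one color are at distance greater than one. Sort by the color of the cube that contains $\sigma^{m_*}\eta(\lambda)$, and by the parity of $m(\lambda)$. Let $\Omega$ be one of the resulting groups, and divide it into cells according to the cube itself.

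For $\lambda,\lambda'$ in one cell and $k\geq m-2w$, we have $k-m_*\geq r_{a+1}\geq\rho^L$. Since $\sigma$ is a contraction,
\begin{equation}\label{eqcl}
|\sigma^k(\eta(\lambda)-\eta(\lambda'))|+|\alpha_I(\lambda,k)-\alpha_I(\lambda',k)|\leq\varepsilon_L:=C\exp(-c\rho^L).
\end{equation}
In particular $m(\lambda)$ and $m(\lambda')$ differ by at most one, so they are equal. All the elements of a cell therefore have the same ranges.

\emph{Step 2: reduction to one cell.}
Let $\cS$ consist of the sites in $[m-2w,m]\times I$, leaving out the two levels of $F$. For $K\subset\cS$, let $E(K)$ be the set of blocks in $I$ that have fewer than $\nu$ sites in $K$. Put
$$\cK=\{K\subset\cS:E(K)\text{ is contained in no early set}\}.$$
Then $\emptyset\in\cK$.

Let $K\notin\cK$, say $E(K)\subset E$ with $i=q(E)\leq a$, and let $\lambda\sim_K\lambda'$ in $\Omega$. The $i$th ranges of $\lambda$ and $\lambda'$ both contain $[m-r_i,m-2r_{i+1}]$. Each block outside $E$ has at least $\nu$ sites in $K$. So by Lemma \ref{lemshare}, $\alpha_{I\setminus E}(\lambda-\lambda',k)$ is an integer on this interval. Hence, on the same interval,
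$$\|\eta(\lambda)_k-\eta(\lambda')_k\|_\bz=\|\alpha_E(\lambda,k)-\alpha_E(\lambda',k)\|_\bz<2\delta.$$
The scale of $\eta(\lambda)-\eta(\lambda')$ is at most $m+C\leq m+r_{i+1}$. Lemma \ref{lemscale}, with $r=3r_{i+1}$, improves this to $m-2r_{i+1}\leq m_*$. By the choice of colors, $\lambda$ and $\lambda'$ lie in the same cell. So Lemma \ref{lemtag} will apply once we have a bound \eqref{eqcell}.

\emph{Step 3: sorting the sets $K$.}
Fix a cell, with common scale $m'$. For $K\in\cK$, let $E_i(K)$ be the set of blocks in $I$ that have fewer than $\nu$ sites of $K$ at levels in $[m'-r_i,m']$. These sets increase with $i$. They contain $E(K)$, so none is early. Put
$$\ell=\lfloor(Q-2)a/(J+1)\rfloor,\qquad i_p=2a+p\ell\quad(0\leq p\leq J+1),$$
so that $a+3\leq i_p\leq Qa$. For some $p\leq J$ and some $E$ we have $E_{i_p}(K)=E_{i_{p+1}}(K)=E$. Thus $\cK$ is covered by at most $(J+1)2^J$ families $\cK_{p,E}$, where $E$ is not early. Fix one of them, and let $\mathcal R$ be the union of the $\ell-1$ ranges with indices $i_p,\dots,i_{p+1}-2$.

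Let $K\in\cK_{p,E}$. Then $K$ has fewer than $J\nu$ sites in $\mathcal R\times E$. Each block in $I\setminus E$ has at least $\nu$ sites of $K$ at levels in $[m'-r_{i_{p+1}},m']$. So by Lemma \ref{lemshare}, $\lambda\sim_K\lambda'$ implies that $u_s(\lambda)=u_s(\lambda')$ for all $s\in\mathcal R\times(I\setminus E)$. Divide the cell into subcells according to these factors. By \eqref{eqtag}, it suffices to estimate the contribution of $\cK_{p,E}$ to \eqref{eqcell} when $(x_\lambda)$ is carried by one subcell.

Fix a subcell and an element $\lambda_0$ of it. By \eqref{eqlate} there are $\ell-3$ levels $k\in\mathcal R$, other than the levels of $F$, at which $\zeta_k:=e(\alpha_E(\lambda_0,k))$ satisfies $|1-\zeta_k|\geq4\delta$. Since $\alpha_E=\alpha_I-\alpha_{I\setminus E}$, it follows from \eqref{eqcl} that
\begin{equation}\label{eqtwist}
|e(\alpha_E(\lambda,k))-\zeta_k|\leq2\pi\varepsilon_L
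\end{equation}
throughout the subcell. Each $K\in\cK_{p,E}$ is disjoint from a set $G=U\times E\subset\cS$, where $U$ consists of exactly $\ell'=\ell-3-J\nu$ of these levels. There are at most $\ell^{J\nu}$ choices of $U$.

\emph{Step 4: a fixed loss at each chosen level.}
Fix $U$, and write $u_G(\lambda)=\bigotimes_{s\in G}u_s(\lambda)$. Tagging only the sites of $\cS\setminus G$ gives an orthonormal family $(u_G(\lambda)\otimes v_\lambda)$, and
\begin{equation}\label{eqG}
\sum_{K\subset\cS\setminus G}\Big\|\sum_\lambda x_\lambda e_\lambda^K\Big\|^2=\Big\|\sum_\lambda x_\lambda\ip{u_G(\lambda)}{1}v_\lambda\Big\|^2.
\end{equation}
Let $\mathbf b=(b_j)_{j\in E}$ and $\mathbf b'=(b_j')_{j\in E}$; these are distinct points of $\prod_{j\in E}D_j$. For $k\in U$, let $\phi_k$ be the orthogonal projection of $1\in L^2(\prod_{j\in E}D_j)$ onto the hyperplane $\{h:h(\mathbf b)=\zeta_kh(\mathbf b')\}$. Then
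$$\|\phi_k\|^2=1-\frac{|1-\zeta_k|^2}{2\prod_{j\in E}\#D_j}\leq\kappa.$$
The values of $\bigotimes_{j\in E}u_{(k,j)}(\lambda)$ at $\mathbf b$ and $\mathbf b'$ have ratio $e(\alpha_E(\lambda,k))$. By \eqref{eqtwist}, this vector lies within $2\pi\varepsilon_L$ of the hyperplane. With $\phi=\bigotimes_{k\in U}\phi_k$ we get
$$|\ip{u_G(\lambda)}{1}-\ip{u_G(\lambda)}{\phi}|\leq2\pi\ell\varepsilon_L.$$
Contracting $\sum x_\lambda u_G(\lambda)\otimes v_\lambda$ against $\phi$ gives a vector of norm at most $\kappa^{\ell'/2}\|x\|$. By Lemma \ref{lembessel}, $(v_\lambda)$ has Bessel bound $N^\ell$. Hence \eqref{eqG} is at most
$$\big(\kappa^{\ell'/2}+2\pi\ell\varepsilon_LN^{\ell/2}\big)^2\|x\|^2\leq4\kappa^{\ell'}\|x\|^2.$$
The last inequality holds for large $L$, because $\ell\leq L$ and $\varepsilon_L$ is doubly exponentially small.

\emph{Step 5: the count.}
By Steps 3 and 4 and by \eqref{eqQ}, the bound \eqref{eqcell} holds with
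$$A=C\ell^{J\nu}\kappa^\ell\leq C'L^{J\nu}\rho^{-2a}.$$
Step 1 produced at most $(L+2)^{2^J}$ groups, each with its own $a\geq L_0$ and each split into at most $C\rho^{a+5}$ sets $\Omega$. By Lemma \ref{lemtag}, the whole sum is at most $CL^{2^J+J\nu}\rho^{-L_0}$. Since $L_0$ grows linearly with $L$, the proposition follows.
\end{proof}

We can now prove the results of Section \ref{secres}.

\begin{proof}[Proof of Theorem \ref{thsep}]
If the theorem fails, we may assume (N1)--(N3). The lattice $\cL$ meets finitely many cosets of $\cL_0$. Apply Proposition \ref{propupper} to each coset, with $F$ the normalized indicator of a cylinder on $T_g$. By \eqref{eqw}, the sum in Proposition \ref{proplower} is at most a constant times
$$\sum_{L:\ \rho^{2L+2}\geq g-C}e^{-cL}.$$
This tends to zero as $g\to\infty$, which contradicts that proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
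We pass from functionals to separation as in \cite[Proposition 3.2]{LiWu}. For each non-empty set $I$ of blocks, fix a basis of $\cX_I$, and let $P_I$ be the characteristic polynomial of $S$ on $\cX_I$. Since $P_I$ is monic and integral, we may scale the basis so that each of its elements $f$ is integer-valued on $R^kD_j$ for all $k\geq0$ and $j\in I$. The roots of $P_I$ are integral eigenvalues, so $P_I(R)$ is invertible on $W_I\cap V'$. Thus $f$ vanishes there, and $f=f\circ\pi$ on $W_I$.

Let $t=\sum_{k<n}R^k(b_k-b_k')$ come from two distinct words. Split the digits into blocks, and let $I$ be the set of blocks in which a non-zero difference occurs. Theorem \ref{thsep} applies to $R^{-n}t$. Since $\cX_I$ is invariant, some basis element has $f(t)\neq0$. Then $|f(\pi t)|=|f(t)|\geq1$. Only finitely many functionals are involved, so $|\pi t|$ and $|t|$ are bounded below by a positive constant. Theorem \ref{thhl} gives (i) and (ii).

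For (iii), let $I$ contain all the blocks, so that $W_I=W$. By Theorem \ref{thsep}, $\cX_I\neq\{0\}$. The basis chosen above generates a $\bz[S]$-module, which is a lattice because $P_I$ is monic. Let $f_1,\dots,f_r$ be a basis of this lattice, and put $\psi=(f_1,\dots,f_r)$. These functionals are independent over $\br$ and integer-valued on $B$, and $S$ acts on them by an integer matrix. Its eigenvalues are eigenvalues of $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormatrix}]
Clearly (a) implies (b). If (b) holds, Theorem \ref{thsep} gives $\cX_{\{j\}}\neq\{0\}$ for the block in question, and (c) follows.

Assume (c), and take a monic integer divisor that is irreducible over $\bq$, of degree $r$. Its roots are simple, so $R^T$ has a real invariant subspace on which it is similar to the companion matrix. This gives a surjection $\psi:\br^d\to\br^r$ with $\psi R=A\psi$, where $A$ is an expanding integer matrix.

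Let $p$ be a prime dividing $\det A$, and let $a\in\bz^r$ have order $p$ modulo $A\bz^r$. Choose $l\in\bz^r$ with $A^{-1}a\cdot l\equiv1/p$ modulo $1$. The matrix $A$ and the sets $\{0,\dots,p-1\}a$ and $\{0,\dots,p-1\}l$ form a Hadamard triple. That is, the matrix of the numbers $p^{-1/2}e(A^{-1}x\cdot y)$, indexed by these two sets, is unitary. By \cite{DHL}, the corresponding equal-weight measure is spectral.

Let $B=\{0,\dots,p-1\}\tilde a$, where $\psi\tilde a=a$. Compose the basis exponentials with $\psi$. By Theorem \ref{thdc}, applied to the system in $\br^r$, the resulting exponentials form an orthonormal basis of $L^2(B^{\mathbb N})$. They lie in the subspace $L^2(\mu)$, so $\mu$ is spectral.
\end{proof}

\section{Examples}\label{secex}

All measures in this section have equal weights. The first example shows that neither $R$ nor $B$ need be integral in Theorem \ref{thmain}.

\begin{example}\label{ex1}
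Let $\Lambda_4$ be the set of finite sums of distinct powers $4^k$, $k\geq0$. By \cite{JP} it is a spectrum for $R=4$, $B=\{0,2\}$. For any $\theta>1$, the pair $R=\operatorname{diag}(4,\theta)$, $B=\{0,(2,1)\}$ has the spectrum $\Lambda_4\times\{0\}$, because the first coordinate determines the digits.

Next take $R=4\,\mathrm{Id}$ in $\br^2$, and
$$B=\{0,(1,0)\}+\{0,(2,\sqrt2)\}+\{0,(0,2)\}.$$
Then $\bz\times\Lambda_4$ is a spectrum. Indeed, the second frequencies give a basis for the functions of the third block. For each fixed second frequency, the first frequencies give the Fourier basis of $[0,1]$, times a unimodular function, on the other two blocks. The digits generate a group of rank three, so they lie in no lattice.
\end{example}

\begin{example}\label{ex2}
Let
$$R=\operatorname{diag}(4,10/3,10/3),\qquad B=\{0,(1,1,0)\}+\{0,(1,0,1)\}.$$
Each block alone gives a spectral measure, by projection to the first axis. That axis is $V$, and $\pi$ identifies two digits. By Theorem \ref{thmain}(ii), $\mu$ is not spectral.
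\end{example}

\begin{example}\label{ex3}
Let $R=100\,\mathrm{Id}$ in $\br^3$. Let $a_1,a_2,a_3$ be the standard basis, and put
$$a_4=(1,\sqrt2,\sqrt3),\qquad B=\sum_{j=1}^4\{0,a_j\}.$$
The sixteen pieces of the attractor are disjoint. Any three of the $a_j$ are independent. So any three blocks give a linear image of a product of three spectral Cantor measures, which is spectral.

For the set $I$ of all four blocks, $\cF_I$ consists of the rational multiples of the first coordinate. These annihilate $a_1+a_2+a_3-a_4$. By Theorem \ref{thsep}, $\mu$ is not spectral. Thus Theorem \ref{thsep} gives more than the three conclusions of Theorem \ref{thmain}, all of which hold here.
\end{example}

\heading{Notes on the literature.}
The closest earlier work is that of Li and Wu \cite{LiWu}. They introduced rational functionals on the summands of a word difference as a route to the open set condition. They also treated, by a random deletion argument, the planar case with one integer and one non-integer rational eigenvalue. Their theorem allows arbitrary planar digits, so it is not contained in ours.

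The plan of showing that a lattice carries Fourier mass, and then bounding that mass scale by scale, is from \cite{Li}. It builds on \cite{Dai,DHeL,Lu}. Lemma \ref{lemscale} extends the divisibility argument behind the logarithmic Fourier decay used there; see \cite{GM}.

Lemma \ref{lemcancel} was suggested by Keller's observation that a whole class of cubes in a cube tiling can be slid \cite{Kel}; see \cite{LRW} for its use in the study of spectra. A similar cancellation excludes causal loops in the processes of \cite{BW}. The new ingredients here are the approximate deformation of an infinite Fourier basis at several sites at once, and the use of tagged exponentials in Proposition \ref{propupper}.

Both ingredients need orthogonality at a site to determine the difference of the phases up to finitely many choices. For a general digit set, $Z(B)$ can have curved components of positive dimension, and our argument does not apply.

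\begin{problem}
Does Theorem \ref{thmain}(ii) hold for every digit set? A positive answer would prove Conjecture \ref{conj}.
\end{problem}

\end{document}
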